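\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Conjugacy classes in hyperbolic groups]{Conjugacy classes in hyperbolic groups: an exact count (and some consequences)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an exact generating function for the conjugacy classes of a non-elementary hyperbolic group, counted by word length and by homology class. The finite generating set is arbitrary, and torsion is allowed. We use it to find the asymptotic number of conjugacy classes of length $n$, where only the order of magnitude was known, and to prove a local limit theorem for their homology classes. This extends Rivin's theorems on free groups to all non-elementary hyperbolic groups. We then show that the conjugacy growth series satisfies no algebraic differential equation. This strengthens the transcendence theorem with which Antol\'in and Ciobanu settled Rivin's conjecture.
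\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $G$ is a non-elementary hyperbolic group with a finite symmetric generating set $S$, and $\lambda>1$ is its exponential growth rate. We write $|g|$ for word length, $|g|_c$ for the least length of a conjugate of $g$, and $[g]$ for the class of $g$ in $H_1(G,\Z)/\text{torsion}=\Z^\nu$. Let $c(n)$ be the number of conjugacy classes of length $n$, and let $c(n,h)$ be the number of those with homology class $h$. The \emph{conjugacy growth series} is $F(z)=\sum c(n)z^n$.

\subsection*{The free group}
For a free group with its standard generators, I.~Rivin \cite{Riv} found the generating function for cyclically reduced words in homology classes. From it he obtained a central limit theorem and equidistribution modulo primes \cite[Theorems 2.3, 5.1, 6.1]{Riv}. These are analogues of the results of R.~Phillips and P.~Sarnak \cite{PS} on closed geodesics. Local limit theorems for free groups were proved by R.~Sharp \cite{Sh} and by Y.~Petridis and M.~Risager \cite{PR}.

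Rivin also used Burnside's lemma to write $zF'(z)$ as a Lambert series with infinitely many poles \cite[Theorem 14.6]{Riv}. He conjectured that $F$ is rational for a hyperbolic group only when the group is virtually cyclic.

\subsection*{What is known for other groups?}
M.~Coornaert and G.~Knieper \cite{CK1,CK2}, and in full generality Y.~Antol\'in and L.~Ciobanu \cite{AC}, showed that the number of conjugacy classes of length at most $n$ lies between two constant multiples of $\lambda^n/n$. No algebraic series has such coefficients, so $F$ is transcendental \cite{AC}, and the conjecture follows. I.~Gekhtman and W.~Yang \cite{GY} extended this to a class containing the relatively hyperbolic groups. L.~Ding and W.~Yang \cite{DY} extended it to acylindrically hyperbolic groups of purely exponential growth. These results all determine the count up to a bounded factor, as does the recent count of classes of fixed genus in hyperbolic groups \cite{CCN}. Such bounds do not exclude even a linear differential equation: $\sum\binom{2n}{n}^2z^n$ satisfies one, and its coefficients are asymptotic to $16^n/(\pi n)$.

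For \emph{elements} of hyperbolic groups, much more is known. Central limit theorems were proved by D.~Calegari and K.~Fujiwara \cite{CF}, S.~Cantrell \cite{Can}, and Gekhtman, S.~Taylor and G.~Tiozzo \cite{GTT}. Cantrell and Sharp \cite{CS} counted null-homologous elements.

It is not clear how to pass exactly from elements to conjugacy classes. A class may have exponentially many shortest words, the length $|g^d|_c$ need not be $d|g|_c$, and centralizers need not be cyclic.

\subsection*{What is done here}
In Section \ref{model} we introduce a set $U\subset G$ which replaces the cyclically reduced words, using the special geodesics of T.~Delzant \cite{Del}. In Section \ref{types} we show that a finite automaton can read off all we need to know about an element of $U$ and its powers. In Section \ref{formula} a change of basis for commuting pairs takes the place of Burnside's lemma. The result is an exact generating function for $c(n,h)$, Theorem \ref{main}.

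The remaining sections draw three conclusions. In Section \ref{asym} we prove that
\[
c(n)=A(n)\frac{\lambda^n}{n}+O\Big(\frac{\lambda^n}{n^2}\Big)
\]
for a nonzero periodic function $A$. Theorem \ref{pnt} gives a version with exponentially small relative error. In Section \ref{homology} we prove a local limit theorem for $c(n,h)$, uniform in $h$ (Theorem \ref{llt}). In Section \ref{ade} we show that $F$ satisfies no algebraic differential equation, linear or not (Theorem \ref{hyper}). To our knowledge this last statement is new even for free groups.

\section{A substitute for cyclically reduced words}\label{model}

We call a quantity \emph{bounded} if it has a bound depending only on $(G,S)$. Let $B_R$ be the ball of radius $R$ about $1$, let $C(g)$ be the centralizer of $g$, and put $\tau(g)=\lim|g^k|/k$.

Order $S$, and let $\nf(g)$ be the lexicographically first shortest word for $g$. The language $L$ of these normal forms is closed under taking subwords. A set $X\subset G$ is \emph{regular} if $\nf(X)$ is a regular language. Besides the stability and local-to-global properties of quasi-geodesics, we use the following standard facts.

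\medskip\noindent
{\bf Fact 1} (see \cite[III.$\Gamma$.3]{BH}, \cite[Section 4]{AC}). There are finitely many conjugacy classes of elements of finite order. An element $g$ of infinite order has repelling and attracting fixed points $g^-,g^+\in\partial G$. The group $E(g)$ fixing both points contains $C(g)$. There is a homomorphism $\sigma:E(g)\to\R$, with finite kernel and cyclic image, such that $|\sigma|=\tau$ and $\sigma(g)>0$. If $\sigma(v)>0$, then $v^\pm=g^\pm$.

\medskip\noindent
{\bf Fact 2} \cite{Ep}. The language $L$ is regular and biautomatic. Thus, for fixed $a,b\in G$, the pairs $(\nf(u),\nf(a^{-1}ub))$, $u\in G$, are recognized by a synchronous two-tape automaton.

\medskip\noindent
{\bf Fact 3} \cite{Coo}. The ratio $|B_n|/\lambda^n$ stays between two positive constants.

\medskip
A \emph{line} is an oriented bi-infinite edge path in the Cayley graph, all of whose finite subpaths have labels in $L$. Lines are geodesics, and we do not distinguish a line from its reparametrizations by shifts. For $g$ of infinite order, let $\Lambda(g)$ be the set of lines from $g^-$ to $g^+$. Let $m(g)=|\Lambda(g)|$, and let $Y(g)$ be the set of vertices on these lines. The group $E(g)$ permutes $\Lambda(g)$.

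Fix $D$ such that, given two bi-infinite geodesics with the same endpoints, each vertex of one is within $D$ of a vertex of the other. Put $K=|B_D|$. The next lemma is essentially Delzant's argument \cite{Del} for the rationality of $\tau$.

\begin{lemma}\label{lines}
The lines of $\Lambda(g)$ are pairwise disjoint, and $1\le m(g)\le K$. The group $\langle g\rangle$ has exactly $m(g)\tau(g)$ orbits on $Y(g)$. In particular, $\tau(g)\ge1/K$.
\end{lemma}

\begin{proof}
A subsequence of the normal form paths from $g^{-k}$ to $g^k$ converges to a line $\ell\in\Lambda(g)$. Every line of $\Lambda(g)$ meets the $D$-balls about $\ell(-k)$ and $\ell(k)$, and a segment of a line is determined by its endpoints. Finitely many distinct lines have distinct segments between these balls once $k$ is large. Hence $m(g)\le K^2$.

Some power $g^p$, $p\ge1$, therefore preserves every line, and translates it by $p\tau(g)$. Two lines sharing a vertex $x$ share all the vertices $g^{pk}x$, so they coincide. Since all the lines meet one $D$-ball, $m(g)\le K$.

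Finally, $\langle g^p\rangle$ has $m(g)p\tau(g)$ orbits on $Y(g)$, and each orbit of $\langle g\rangle$ consists of $p$ of them.
\end{proof}

\begin{definition}
$U$ is the set of elements $u$ of infinite order such that $1\in Y(u)$.
\end{definition}

The conjugate $x^{-1}gx$ lies in $U$ exactly when $x\in Y(g)$. Two choices of $x$ give the same conjugate exactly when they lie in the same orbit of $C(g)$, which acts freely on $Y(g)$. So Lemma \ref{lines} gives:

\begin{corollary}\label{mass}
The conjugacy class of an element $g$ of infinite order contains exactly $m(g)\tau(g)/[C(g):\langle g\rangle]$ elements of $U$.
\end{corollary}

\begin{lemma}\label{geom}
There are integers $R\ge D$ and $R'\ge 2R$ such that the following hold for all $u\in U$.
\begin{description}
\item[(a)] $\tau(v)\le|v|\le\tau(v)+R$ for all $v\in E(u)$.
\item[(b)] If $v\in E(u)$ and $\sigma(v)>0$, then $|v|_c=\min_{a\in B_R}|a^{-1}va|$.
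\item[(c)] For $a,b\in B_{2R}$ and $d\ge1$, every geodesic from $a$ to $u^db$ passes in order through vertices $a_0,ua_1,\dots,u^da_d$ (not necessarily distinct), where $a_0=a$, $a_d=b$ and all $a_j\in B_{R'}$.
\end{description}
\end{lemma}

\begin{proof}
Parametrize the line $\ell\in\Lambda(u)$ through $1$ by arc length, with $\ell(0)=1$. For $v\in E(u)$, the geodesics $v\ell$ and $\ell$ have the same oriented endpoints. So there is $p\in\R$ with $\operatorname{dist}(v\ell(s),\ell(s+p))\le C_1$ for all $s$, where $C_1$ is bounded. Iterating, $\operatorname{dist}(v^k,\ell(kp))\le kC_1$. On the other hand, $v^k$ is within $D$ of a point $\ell(s_k)$ with $s_k/k\to\sigma(v)$. Thus $|p-\sigma(v)|\le C_1$, and
\begin{equation}\label{track}
\operatorname{dist}\big(v,\ell(\sigma(v))\big)\le2C_1.
\end{equation}
This gives (a).

For (b), take a vertex $x$ with $\operatorname{dist}(x,vx)=|v|_c$, and concatenate the $\langle v\rangle$-translates of a geodesic from $x$ to $vx$. Each vertex of this path is moved by $v$ a distance at most $|v|_c$, hence exactly $|v|_c$. So the path is a $|v|_c$-local geodesic from $u^-$ to $u^+$. If $|v|_c$ exceeds a fixed constant, the path is a uniform quasi-geodesic, and lies at bounded Hausdorff distance from $\ell$. The other $v$ fall into finitely many conjugacy classes. For them we get the same conclusion by choosing one path for each class and translating it. In both cases the path has a vertex $a$ of bounded length. This proves (b) and fixes $R$.

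For (c), let $\gamma$ be the geodesic and $n$ its length. By \eqref{track}, its endpoints are at bounded distance from $\ell(0)$ and $\ell(d\tau(u))$. Hence $n-d\tau(u)$ and $\operatorname{dist}(\gamma(s),\ell(s))$ are bounded. By \eqref{track} again, $\gamma(\lfloor jn/d\rfloor)$ is at bounded distance from $u^j$.
\end{proof}

Let $T(u)$ be the set of elements of finite order commuting with $u\in U$. It is the finite group $C(u)\cap\ker\sigma$, and it lies in $B_R$ by (a).

We also need to know that $U$ is large.

\begin{lemma}\label{large}
For all but finitely many $g\in G$ there are $f\in[G,G]$ and $x\in G$, both of bounded length, with $x^{-1}gfx\in U$.
\end{lemma}

\begin{proof}
The group $[G,G]$ contains a nonabelian free group, and so contains three elements of infinite order with disjoint pairs of fixed points. Let $f_1,f_2,f_3$ be high powers of these. The Gromov products $(f_j|f_k)_1$ and $(f_j^{-1}|f_k^{-1})_1$, $j\ne k$, are bounded independently of the power.

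By hyperbolicity there is a constant $C_2$, also independent of the power, such that each of the inequalities $(g^{-1}|f_j)_1>C_2$ and $(g|f_j^{-1})_1>C_2$ holds for at most one $j$. Let $f$ be an $f_j$ for which neither holds. The broken geodesic through $\dots,1,g,gf,gfg,\dots$ has Gromov products at most $C_2$ at its corners. If the power is fixed large enough and $g$ is long, it is therefore a uniform quasi-geodesic. It is translated by $gf$, so $gf$ has infinite order and $Y(gf)$ contains a vertex $x$ of bounded length.
\end{proof}

\section{What a finite automaton can see}\label{types}

Put $B=B_{R'}$. Since $L$ is regular, there is a homomorphism $\eta$ from the free monoid $S^*$ to a finite monoid such that $\eta(w)$ determines whether $w\in L$ and whether $w$ is empty.

\begin{definition}
The \emph{type} of $u\in G$ consists of the following data, for all $a,b\in B$: the integer $M_u(a,b)=|a^{-1}ub|-|u|$, the element $\eta(\nf(a^{-1}ub))$, and whether or not $a^{-1}ub=u$.
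\end{definition}

There are finitely many types. Each datum can be checked by a synchronous automaton reading $(\nf(u),\nf(a^{-1}ub))$. By Fact 2, the elements of a given type therefore form a regular set.

\begin{lemma}\label{typelem}
The type of $u$ determines whether $u\in U$. If $u\in U$, it also determines $m(u)$, $T(u)$, the number $|u|-\tau(u)$, and, for each $t\in T(u)$, the sequence
\[
e(d)=|u^dt|_c-d\tau(u),\qquad d\ge1.
\]
This sequence is eventually periodic, and its values are rational numbers in $[0,R]$.
\end{lemma}

\begin{proof}
Put $N=K!$. A \emph{closed chain at $a$} is a sequence $a=a_0,a_1,\dots,a_N=a$ in $B$ such that the word
\[
w=\nf(a_0^{-1}ua_1)\,\nf(a_1^{-1}ua_2)\cdots\nf(a_{N-1}^{-1}ua_N)
\]
is nonempty and has all its powers in $L$. The type determines which sequences are closed chains, and it determines their values $\eta(w)$.

Given a closed chain at $a$, the word $w$ equals $w_a=\nf(a^{-1}u^Na)$. The path through $a$ labelled $\cdots www\cdots$ is then a line which $u^N$ translates forward. So $u$ has infinite order and $a\in Y(u)$. Conversely, let $u\in U$ and $a\in Y(u)\cap B_D$. The line through $a$ is preserved by $u^N$. Lemma \ref{geom}(c), applied to its segment from $a$ to $u^Na$, gives a closed chain at $a$.

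Thus $u\in U$ if and only if there is a closed chain at $1$. In that case the type determines $Y(u)\cap B_D$, and $\eta(w_a)$ for each $a$ in this set. Two of its points $a,a'$ lie on a common line of $\Lambda(u)$, in this order, if and only if
\[
w_a^k\,\nf(a^{-1}a')\,w_{a'}^k\in L\quad\text{for all }k\ge1.
\]
The type decides this as well. Every line of $\Lambda(u)$ meets $B_D$, so the type determines $m(u)$. It determines $T(u)$ because $T(u)\subset B$.

Now consider the min-plus powers of the matrix $M=M_u$, namely
\[
M^{(d)}(a,b)=\min\Big\{\sum_{j=1}^dM(a_{j-1},a_j)\ :\ a_0=a,\ a_d=b,\ a_j\in B\Big\}.
\]
The triangle inequality and Lemma \ref{geom}(c) give
\[
|a^{-1}u^db|=d|u|+M^{(d)}(a,b)\qquad(a,b\in B_{2R}).
\]
So $\delta=|u|-\tau(u)=-\lim M^{(d)}(1,1)/d$ depends only on the type. By Lemma \ref{geom}(b), so does
\[
e(d)=d\delta+\min_{a\in B_R}M^{(d)}(a,ta).
\]

Changing the two ends of a sequence shows that any two entries of $M^{(d)}$ differ by at most $4\max|M(a,b)|$. So the integer matrices $M^{(d)}$ take finitely many values modulo constant matrices. Choose $d_0$ and $p\ge1$ with $M^{(d_0+p)}-M^{(d_0)}$ constant. By induction $M^{(d+p)}-M^{(d)}$ is the same constant for all $d\ge d_0$, and this constant must be $-p\delta$. Hence $e(d+p)=e(d)$ for $d\ge d_0$. The values $e(d)$ are rational by Lemma \ref{lines}. They lie in $[0,R]$ by Lemma \ref{geom}(a), since $d\tau(u)=\tau(u^dt)\le|u^dt|_c\le|u^dt|$.
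\end{proof}

\section{The generating function}\label{formula}

In a free group the following identity is the usual count of necklaces.

\begin{lemma}\label{necklace}
Let $f\ge0$ be a class function on $G$, and let $\kappa$ run over the conjugacy classes of infinite order. Then
\[
\sum_\kappa f(\kappa)=\sum_{d\ge1}\frac{\phi(d)}d\sum_{u\in U}\frac1{m(u)\tau(u)}\sum_{t\in T(u)}f(u^dt),
\]
where $\phi$ is Euler's function.
\end{lemma}

\begin{proof}
The elements $v\in C(g)$ with $0\le\sigma(v)<\sigma(g)$ form a transversal to $\langle g\rangle$. By Corollary \ref{mass},
\begin{equation}\label{pairs}
\sum_\kappa f(\kappa)=\sum_{g\in U}\ \sum_{\substack{v\in C(g)\\0\le\sigma(v)<\sigma(g)}}\frac{f(g)}{m(g)\tau(g)}.
\end{equation}
Sort the pairs $(g,v)$ by the rational number $\sigma(v)/\sigma(g)=j/d$, where $0\le j<d$ and $\gcd(j,d)=1$. For each such fraction fix integers $a,b$ with $ad+bj=1$. Only the residue of $b$ modulo $d$ is prescribed, and it is a unit. So we may take $b$ prime to the orders of all torsion elements of $G$.

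The substitutions
\[
(u,t)=(g^av^b,\ g^{-j}v^d),\qquad(g,v)=(u^dt^{-b},\ u^jt^a)
\]
are mutually inverse on commuting pairs. For a pair $(g,v)$ with ratio $j/d$ we have $\sigma(u)=\sigma(g)/d$ and $\sigma(t)=0$. Hence $\Lambda(u)=\Lambda(g)$, $u\in U$ and $t\in T(u)$. Conversely, any $u\in U$ and $t\in T(u)$ give a pair with $g\in U$ and ratio $j/d$.

Moreover $m(g)\tau(g)=d\,m(u)\tau(u)$, and $t\mapsto t^{-b}$ permutes $T(u)$. So each of the $\phi(d)$ fractions with denominator $d$ contributes
\[
\frac1d\sum_{u\in U}\frac1{m(u)\tau(u)}\sum_{t\in T(u)}f(u^dt)
\]
to \eqref{pairs}.
\end{proof}

Let $\alpha$ run over the finitely many pairs consisting of a type occurring in $U$ and an element $t$ of the corresponding group $T(u)$. Let $U_\alpha$ be the set of elements of that type. Let $m_\alpha$, $\delta_\alpha$ and $e_\alpha(d)$ be the values of $m(u)$, $|u|-\tau(u)$ and $e(d)$ given by Lemma \ref{typelem}. Apply Lemma \ref{necklace} to the indicator function of $\{g:|g|_c=n,\ [g]=h\}$, and note that $[u^dt]=d[u]$. We obtain our main result.

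\begin{theorem}\label{main}
Let $G$ be a non-elementary hyperbolic group with any finite symmetric generating set. There are finitely many regular sets $U_\alpha\subset G$, with integers $m_\alpha\ge1$, rationals $\delta_\alpha\ge0$ and eventually periodic sequences of rationals $e_\alpha(d)\ge0$, such that
\[
\sum_{n,h}c(n,h)z^n\mathbf x^h=F_0(z)+\sum_\alpha\frac1{m_\alpha}\sum_{d\ge1}\frac{\phi(d)}d\,z^{e_\alpha(d)-d\delta_\alpha}\sum_{u\in U_\alpha}\frac{z^{d|u|}\,\mathbf x^{d[u]}}{|u|-\delta_\alpha}.
\]
Here $F_0$ is the polynomial counting the classes of finite order, the exponents $e_\alpha(d)-d\delta_\alpha$ are integers, and $|u|-\delta_\alpha=\tau(u)\ge1/K$ on $U_\alpha$.
\end{theorem}

\begin{remark}
For a free group with its standard generators, $U$ consists of the nontrivial cyclically reduced words, $m_\alpha=1$, and $\delta_\alpha=e_\alpha(d)=0$. Setting $\mathbf x=(1,\dots,1)$ and applying $z\,d/dz$ gives the Lambert series of \cite[Section 14]{Riv}.
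\end{remark}

\section{The number of conjugacy classes}\label{asym}

Let $a_\alpha(n)$ be the number of elements of length $n$ in $U_\alpha$, and put $R_\alpha(w)=\sum a_\alpha(n)w^n$. This is a rational function over $\mathbf Q$. By Fact 3 it has no poles in $|w|<1/\lambda$, and its poles on $|w|=1/\lambda$ are simple. By Perron--Frobenius theory, the latter are roots of unity divided by $\lambda$. So $a_\alpha(n)/\lambda^n$ is a nonnegative periodic function with algebraic values, up to an exponentially small error.

The mean of this periodic function is
\begin{equation}\label{residue}
r_\alpha=\lim_{w\to1/\lambda}(1-\lambda w)R_\alpha(w)\ge0.
\end{equation}
The map $g\mapsto x^{-1}gfx$ of Lemma \ref{large} has fibres of bounded size and changes length by a bounded amount. So $U$ has growth rate $\lambda$, and \emph{some $r_\alpha$ is positive}.

\begin{theorem}\label{pnt}
There are $\rho<\lambda$ and periodic functions $A_\alpha\ge0$, with algebraic values and not all zero, such that
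\[
c(n)=\lambda^n\sum_\alpha\frac{A_\alpha(n)}{n-e_\alpha(1)}+O(\rho^n).
\]
In particular, $c(n)=A(n)\lambda^n/n+O(\lambda^n/n^2)$, where $A=\sum A_\alpha$.
\end{theorem}

\begin{proof}
A term of Theorem \ref{main} contributing to $c(n)$ has $d\le Kn$ and $|u|\le n/d+R$. So the terms with $d\ge2$ contribute $O(\lambda^{n/2}+n\lambda^{n/3})$ in total. With $k_\alpha=e_\alpha(1)-\delta_\alpha\in\Z$, we are left with
\begin{equation}\label{done}
c(n)=\sum_\alpha\frac{a_\alpha(n-k_\alpha)}{m_\alpha\,(n-e_\alpha(1))}+O(\lambda^{n/2}).
\end{equation}
Now insert the description of $a_\alpha$ given above.
\end{proof}

\begin{remark}
The function $A$ need not be constant. In $\Z/2*\Z/3$, generated by the nontrivial elements of the factors, $c(n)=0$ for odd $n>1$. When $A$ is constant, it need not equal $1$. Taking the direct product of a free group with $\Z/2$, with the obvious generators, multiplies $F$ by $1+z$ and gives $A=1+1/\lambda$.
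\end{remark}

\section{Distribution in homology classes}\label{homology}

In this section $\nu\ge1$. A function on $\Z\times\Z^\nu$ is \emph{periodic} if it depends only on the residues of its arguments modulo some integer, its period. For a positive definite matrix $\Sigma$, write
\[
\mathcal N_n(h)=\frac{\exp\big(-h^t\Sigma^{-1}h/(2n)\big)}{(2\pi n)^{\nu/2}\sqrt{\det\Sigma}}.
\]

\begin{theorem}\label{llt}
There are a positive definite matrix $\Sigma$ and a periodic function $A(n,h)\ge0$ such that, uniformly in $h\in\Z^\nu$,
\[
c(n,h)=\frac{\lambda^n}{n}\Big(A(n,h)\,\mathcal N_n(h)+O\big(n^{-(\nu+1)/2}\big)\Big).
\]
The mean of $A(n,\cdot)$ is $A(n)$. For every $h$ there is an $n$ with $A(n,h)>0$.
\end{theorem}

We first prove the corresponding statement for the elements of a regular set, by the Fourier method of \cite{Sh,CS}. The components of the automaton are compared as in \cite{GMM,Can}, using the growth quasitightness theorem of G.~Arzhantseva and I.~Lysenok.

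\medskip\noindent
{\bf Fact 4} \cite{AL}. There is a constant $C_3$ with the following property. For every $g\in G$, the elements whose normal form has no subword representing an element of $B_{C_3}\,g\,B_{C_3}$ form a set of growth rate less than $\lambda$.

\begin{lemma}\label{regllt}
There is a positive definite $\Sigma$, depending only on $(G,S)$, such that for each regular set $X\subset G$, uniformly in $h$,
\[
\#\{g\in X:|g|=n,\ [g]=h\}=\lambda^n\Big(A_X(n,h)\,\mathcal N_n(h)+O\big(n^{-(\nu+1)/2}\big)\Big).
\]
Here $A_X\ge0$ is periodic, and the mean of $A_X(n,\cdot)$ is $\lambda^{-n}\#\{g\in X:|g|=n\}+o(1)$.
\end{lemma}

\begin{proof}
Take a deterministic automaton for $\nf(X)$ in which every state lies on an accepting path. For $\xi\in\C^\nu$, let $\mathbf A(\xi)$ be its adjacency matrix, with weight $e^{\xi\cdot[s]}$ on each edge labelled $s$. The number to be estimated is
\begin{equation}\label{fourier}
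\frac1{(2\pi)^\nu}\int_{(\R/2\pi\Z)^\nu}e^{-\ii\theta\cdot h}f_n(\theta)\,d\theta,
\end{equation}
where $f_n(\theta)$ is the sum of the entries of $\mathbf A(\ii\theta)^n$ from the initial state to the accepting states.

Call a strongly connected component \emph{maximal} if its spectral radius is $\lambda$. By Fact 3, no component has larger spectral radius, and no path meets two maximal components. If there is no maximal component, we take $A_X=0$.

Let $\mathcal C$ be a maximal component, and let $G_{\mathcal C}$ be the set of elements represented by labels of paths in $\mathcal C$. These labels are normal forms and are closed under taking subwords, and $G_{\mathcal C}$ has growth rate $\lambda$. So Fact 4 gives
\[
G=B_{C_3}\,G_{\mathcal C}\,B_{C_3}.
\]
This has two consequences.

First, the vectors $(|w|,[w])$, for closed paths $w$ in $\mathcal C$, span $\R^{1+\nu}$. Indeed, suppose that $a|w|+\xi\cdot[w]=0$ for all of them. Then $a|g|+\xi\cdot[g]$ is a bounded function on $G_{\mathcal C}$, and hence on $G$. Adding its values at $g$ and $g^{-1}$ gives $a=0$, and then $\xi=0$.

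Second, for real $\xi$ let $P(\xi)$ be the logarithm of the Perron eigenvalue of the block $\mathbf A_{\mathcal C}(\xi)$. It is the abscissa of convergence of $\sum_{g\in G_{\mathcal C}}e^{\xi\cdot[g]-s|g|}$, hence also that of the same sum over $G$. So $P$ is independent of $\mathcal C$ and $X$, and it is even. It is also analytic and convex. Let $\Sigma$ be its Hessian at $0$. By the standard criterion for zero variance in a finite Markov chain, $\xi^t\Sigma\xi=0$ only if $\xi\cdot[w]/|w|$ is constant on closed paths. By the first consequence, $\Sigma$ is positive definite. For small real $y$ we have
\begin{equation}\label{taylor}
P(\ii y)=\log\lambda-\tfrac12y^t\Sigma y+O(|y|^4).
\end{equation}

By Wielandt's theorem, the spectral radius of $\mathbf A_{\mathcal C}(\ii\theta)$ is at most $\lambda$. Moreover, $\lambda e^{\ii\psi}$ is an eigenvalue only if the edge weights $e^{\ii\theta\cdot[s]}$ equal $e^{\ii\psi}$ times a multiplicative coboundary. Then $\theta\cdot[w]-\psi|w|\in2\pi\Z$ on closed paths. So there are finitely many such pairs $(\psi,\theta)$ modulo $2\pi$, and they have finite order. For such a pair, $\mathbf A_{\mathcal C}(\ii\theta+\ii y)$ is conjugate to $e^{\ii\psi}\mathbf A_{\mathcal C}(\ii y)$. The eigenvalue $\lambda e^{\ii\psi}$ of this block is therefore simple, and it perturbs to $e^{\ii\psi+P(\ii y)}$.

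The series $\sum_nf_n(\theta)z^n$ is a sum, over chains of components, of products of the resolvents of their blocks. Each chain contains at most one maximal component. Hence, for some $\rho<\lambda$, near each of the finitely many exceptional $\theta$ we have
\[
f_n(\theta+y)=\sum_\psi b_{\psi,\theta}(y)\,e^{\ii n\psi+nP(\ii y)}+O(\rho^n)
\]
with analytic $b_{\psi,\theta}$, while $f_n=O(\rho^n)$ outside these neighbourhoods. Substitute this and \eqref{taylor} into \eqref{fourier}, and rescale $y$ by $\sqrt n$. We get the stated estimate, with
\[
A_X(n,h)=\sum_{(\psi,\theta)}b_{\psi,\theta}(0)\,e^{\ii(n\psi-\theta\cdot h)}.
\]
This function is periodic. Fixing $h$ and letting $n\to\infty$ in a residue class shows that it is nonnegative. Averaging over $h$ leaves the terms with $\theta=0$, whose sum is $\lambda^{-n}f_n(0)+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{llt}]
By Theorem \ref{main}, formula \eqref{done} holds for $c(n,h)$, uniformly in $h$, if $a_\alpha$ counts only the elements of class $h$. Apply Lemma \ref{regllt} to each $U_\alpha$. Since $\mathcal N_{n-k_\alpha}-\mathcal N_n=O(n^{-1-\nu/2})$ uniformly, this gives the estimate and the value of the mean, with
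\[
A(n,h)=\sum_\alpha m_\alpha^{-1}\lambda^{-k_\alpha}A_{U_\alpha}(n-k_\alpha,h).
\]

It remains to prove positivity. By Fact 3, $A_G$ is not identically zero. So there are $h_0$ and $\epsilon>0$ such that, for infinitely many $n$, at least $\epsilon\lambda^nn^{-\nu/2}$ elements of length $n$ have class $h_0$. Multiply them by a fixed element of class $h-h_0$, and apply Lemma \ref{large}. This produces a comparable number of elements of $U$ with class $h$ and length $n+O(1)$. Hence some $A_{U_\alpha}(\cdot,h)$ is not identically zero.
\end{proof}

\begin{corollary}
\begin{description}
\item[(a)] For each $h$, the number of conjugacy classes of length at most $n$ and homology class $h$ is asymptotic to $\lambda^n/n^{1+\nu/2}$ times a positive periodic function of $n$.
\item[(b)] Let $\kappa_n$ be a uniformly random conjugacy class of length $n$, and let $n\to\infty$ through values with $A(n)>0$. Then $[\kappa_n]/\sqrt n$ converges in law to the centered normal distribution with covariance $\Sigma$. For every prime $p$ not dividing the period of $A(\cdot,\cdot)$, the class $[\kappa_n]$ becomes equidistributed modulo $p$.
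\end{description}
\end{corollary}

\begin{proof}
For (a), sum Theorem \ref{llt} over the lengths. For (b), sum it over boxes of side proportional to $\sqrt n$, and divide by the estimate of Theorem \ref{pnt}. For the last claim, note that $A(n,\cdot)$ has mean $A(n)$ on every residue class modulo $p$, by the Chinese remainder theorem.
\end{proof}

\begin{remark}
For the free group of rank $r$, the eigenvalue computation of \cite[Section 2]{Riv} gives $e^{P(\xi)}=y+\sqrt{y^2-(2r-1)}$, where $y=\sum_j\cosh\xi_j$. Hence $\Sigma$ is $1/(r-1)$ times the identity. This differs from the constant printed in \cite[Theorem 5.1]{Riv}.
\end{remark}

\section{The conjugacy growth series and differential equations}\label{ade}

\begin{theorem}\label{hyper}
Let $G$ be a non-elementary hyperbolic group with any finite symmetric generating set.
\begin{description}
\item[(a)] The series $F,F',F'',\dots$ are algebraically independent over $\C(z)$. In particular, $F$ is not D-finite.
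\item[(b)] There is a polynomial $Q$ such that $H(z)=\sum Q(n)c(n)z^n$ continues meromorphically to $|z|<1$, but across no arc of the unit circle.
\end{description}
\end{theorem}

The plan is to approach a well-chosen root of unity, in a coordinate in which the nearby poles of $H$ lie at integers $d$ and have strength $\phi(d)/d$. These numbers vary so freely that the translates of our function have too many limits for one differential equation to hold. Excluding a differential equation by means of translates is an idea familiar from S.~Voronin's work on the zeta function.

\subsection{Meromorphic continuation}
Let $J\ge1$ bound the orders of the poles of the $R_\alpha$. Choose a monic $Q\in\mathbf Q[y]$ of degree $k>J$ which vanishes at the finitely many values $e_\alpha(d)$. For such a value $e$ we have $Q(e+y)=\sum_{j=1}^kQ_j(e)y^j$, with $Q_k=1$. There is no constant term, so the denominators $\tau(u)$ in Theorem \ref{main} cancel:
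\begin{equation}\label{Hform}
H(z)=H_0(z)+\sum_\alpha\sum_{j=1}^k\sum_{d\ge1}\frac{\phi(d)}d\,\frac{Q_j(e_\alpha(d))}{m_\alpha}\,d^j\,z^{e_\alpha(d)-d\delta_\alpha}R_{\alpha j}(z^d).
\end{equation}
Here $H_0$ is a polynomial, and
\[
R_{\alpha j}(w)=\sum_{u\in U_\alpha}\tau(u)^{j-1}w^{|u|}=\Big(w\frac d{dw}-\delta_\alpha\Big)^{j-1}R_\alpha(w)
\]
is rational. When $|z|^d\le1/(2\lambda)$, the $d$-th term of \eqref{Hform} is $O(d^k|z|^{d/K})$. So $H$ is meromorphic in the unit disc.

\subsection{Near a root of unity}
We want to approach the circle along a curve which avoids all poles coming from the smaller eigenvalues of the automata. Consider the finitely many poles $w$ of the $R_\alpha$ with $1/\lambda<|w|<1$, and write $|w|=\lambda^{-\beta(w)}$, so that $0<\beta(w)<1$. By Dirichlet's theorem on simultaneous approximation, there is an integer $q>4R$ for which all the numbers $q\arg(w)/2\pi$ are so close to integers that
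\begin{equation}\label{dirichlet}
\frac{q\arg w}{2\pi}+\beta(w)\notin\Z.
\end{equation}
Put $\zeta=e^{2\pi\ii/q}$ and $\omega=\log\lambda+2\pi\ii/q$. The function
\[
\Psi(s)=(\omega/s^2)^k\,H(\zeta e^{-\omega/s})
\]
is meromorphic in the half-plane $\Re(\omega/s)>0$. Let $W$ be the disc $|y-\frac12|\le\frac14$.

\begin{lemma}\label{local}
There are a bounded sequence $\gamma(d)$ and a constant $C_4$ such that, for every integer $l_0\ge1$,
\[
\limsup_{n\to\infty}\ \sup_{y\in W}\Big|\Psi(n+y)-\sum_{|l|\le l_0}\frac{\phi(n+l)}{n+l}\,\frac{\gamma(n+l)}{(l-y)^k}\Big|\le\frac{C_4}{l_0}.
\]
Moreover, there are an integer $M_0\ge1$ and $\gamma_*\ne0$ such that $\gamma(d)=\gamma_*$ for all large $d\equiv1\pmod{M_0}$.
\end{lemma}

\begin{proof}
For $z=\zeta e^{-\omega/s}$ we have
\[
z^{e_\alpha(d)-d\delta_\alpha}R_{\alpha j}(z^d)=\zeta^{e_\alpha(d)-d\delta_\alpha}\,e^{-\omega e_\alpha(d)/s}\,\Phi_{\alpha jd}(d/s),
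\]
where
\[
\Phi_{\alpha jd}(\beta)=e^{\omega\delta_\alpha\beta}R_{\alpha j}(\zeta^de^{-\omega\beta}).
\]
These meromorphic functions depend on $d$ only modulo $q$, so there are finitely many of them.

Suppose that $\beta>0$ is a pole, so that $w=\zeta^de^{-\omega\beta}$ is a pole of $R_\alpha$. Then $|w|=\lambda^{-\beta}$, so $\beta\le1$. Also $q\arg(w)/2\pi+\beta\in\Z$, so $\beta=1$ by \eqref{dirichlet}. A pole at $\beta=1$ has order at most $j$, and a pole at $\beta=0$ has order at most $J+j-1$. As $\Re(\omega\beta)\to+\infty$, we have $\Phi_{\alpha jd}(\beta)=O(e^{-\Re(\omega\beta)/K})$. Poles are isolated, so there is $\epsilon>0$ such that
\[
|\Phi_{\alpha jd}(\beta)|\ll\big(|\beta|^{1-J-j}+|\beta-1|^{-j}\big)e^{-2\epsilon|\beta|}\qquad(|\arg\beta|\le\epsilon).
\]

Let $s=n+y$, with $y\in W$ and $n$ large. All the points $d/s$ lie in this sector. So the term $(\alpha,j,d)$ of \eqref{Hform} contributes to $\Psi(s)$ at most a constant times
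\[
n^{J+j-1-2k}e^{-\epsilon d/n}+n^{2j-2k}\,\frac{(d/n)^je^{-\epsilon d/n}}{|d-s|^j}.
\]
Summed over $d$, the first expression is $O(n^{J-k})=O(1/n)$. For $j<k$, the second also sums to $O(1/n)$, because $|d-s|\ge1/4$. For $j=k$, the second is $O(|d-s|^{-k})$; since $k\ge2$, its sum over $|d-n|>l_0$ is $O(1/l_0)$. The contribution of $H_0$ tends to $0$.

There remain the terms with $j=k$ and $d=n+l$, $|l|\le l_0$. Put $w_d=\zeta^{d-1}/\lambda$ and $r_{\alpha,d}=\lim_{w\to w_d}(1-w/w_d)R_\alpha(w)$. As $\beta\to1$,
\[
\Phi_{\alpha kd}(\beta)=\frac{(k-1)!\,e^{\omega\delta_\alpha}r_{\alpha,d}}{\omega^k(\beta-1)^k}+O(|\beta-1|^{1-k}).
\]
Substituting $\beta-1=(l-y)/s$ gives the first assertion, with
\[
\gamma(d)=(k-1)!\sum_\alpha m_\alpha^{-1}\,\zeta^{e_\alpha(d)-d\delta_\alpha}\,e^{\omega\delta_\alpha}\,r_{\alpha,d}.
\]

Let $M_0$ be a common multiple of $q$ and of the eventual periods of the $e_\alpha$, such that $M_0\delta_\alpha\in q\Z$ for all $\alpha$. For large $d\equiv1\pmod{M_0}$, the number $e_\alpha(d)=e_\alpha^*$ is independent of $d$, and $r_{\alpha,d}$ is the number $r_\alpha$ of \eqref{residue}. Then
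\[
\gamma(d)=(k-1)!\sum_\alpha m_\alpha^{-1}\lambda^{\delta_\alpha}r_\alpha\exp(2\pi\ii e_\alpha^*/q).
\]
This has positive real part, because $0\le e_\alpha^*\le R<q/4$, all $r_\alpha\ge0$, and some $r_\alpha>0$.
\end{proof}

\subsection{Consecutive values of Euler's function}
Statements of the following kind are classical (see \cite{ES}). We prove the version we need.

\begin{lemma}\label{totient}
Let $M$ be a positive multiple of $(r+1)!$, and let $I=\{0,M,\dots,rM\}$. Let $b_l\in(0,1)$ for $l\in I$, and put $b_l=0$ for $l\notin I$. For every $l_0\ge rM$ and $\epsilon>0$, there are arbitrarily large $n\equiv1\pmod M$ with
\[
\Big|\frac{\phi(n+l)}{n+l}-b_l\Big|<\epsilon\qquad(|l|\le l_0).
\]
\end{lemma}

\begin{proof}
The product $\prod_p(1-1/p)$ diverges to $0$, and its factors tend to $1$. So there are disjoint finite sets $\mathcal P_l$, $|l|\le l_0$, of primes greater than $\max(2l_0,M)$, such that $\prod_{p\in\mathcal P_l}(1-1/p)$ is within $\epsilon/2$ of $b_l$.

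Let $x$ exceed all these primes. Require that $n\equiv1\pmod M$, and that $n\equiv-l\pmod p$ for $p\in\mathcal P_l$. Each remaining prime $p\le x$ not dividing $M$ exceeds $r+1$. For it, fix a residue of $n$ such that $p$ divides no $n+l$ with $l\in I$. The combined modulus is at most $M4^x$, so there is a solution with $x+l_0\le n\le x+l_0+M4^x$.

For $l\notin I$, the primes of $\mathcal P_l$ already force $\phi(n+l)/(n+l)<\epsilon$. For $l\in I$, the primes $p\le x$ dividing $n+l$ are exactly those in $\mathcal P_l$. There are $O(x/\log x)$ larger prime factors, and together they multiply $\phi(n+l)/(n+l)$ by $1-O(1/\log x)$. It remains to take $x$ large.
\end{proof}

\subsection{Proof of Theorem \ref{hyper}}
We show first that the field $\C(z,H,H',\dots)$ has infinite transcendence degree over $\C$. Suppose not. Substitute $z=\zeta e^{-\omega/s}$ and adjoin $s$. Since $dz/ds=\omega z/s^2$, the resulting field contains $\Psi$ and all its derivatives, and it still has finite transcendence degree. So there is a nonzero polynomial $\Pi$ with \emph{constant} coefficients such that
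\begin{equation}\label{auto}
\Pi(\Psi,\Psi',\dots,\Psi^{(r)})=0.
\end{equation}
Every translate $\Psi(n+y)$ satisfies \eqref{auto}. So does, in the interior of $W$, every uniform limit of translates on $W$.

Take $M=M_0\,(r+1)!$ and $I=\{0,M,\dots,rM\}$. Apply Lemmas \ref{local} and \ref{totient}, with $l_0\to\infty$ and $\epsilon\to0$. They show that
\[
\gamma_*\sum_{l\in I}\frac{b_l}{(l-y)^k}
\]
is such a limit for every $(b_l)\in(0,1)^I$. Equation \eqref{auto} for this function is polynomial in the $b_l$, so it holds for all $(b_l)\in\C^I$.

The $r+1$ functions $(l-y)^{-k}$, $l\in I$, are linearly independent, so their Wronskian is nonzero at some interior point of $W$. At that point the derivatives of orders $0,\dots,r$ of their linear combinations fill $\C^{r+1}$. Hence $\Pi=0$, a contradiction.

Now $H=Q(z\,d/dz)F$. An algebraic relation among $z,F,F',\dots$ would give $\C(z,F,F',\dots)$ finite transcendence degree, and this field contains $H$ and its derivatives. This proves (a).

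For (b) we use a theorem of G.~P\'olya \cite{Pol}. Let $E\subset\C$ be compact, with connected complement and transfinite diameter less than $1$. Then a function holomorphic outside $E$, whose expansion in powers of $1/z$ at infinity has integer coefficients, is rational.

Suppose that $H$ continued meromorphically across an arc. Then $H(1/z)$ would be meromorphic for $|z|>1$ and near the closure of a small open disc $\Delta$ centered on the unit circle. The set $\{|z|\le1\}\setminus\Delta$ has transfinite diameter less than $1$. For small $\epsilon$, so does $\{|z|\le1+\epsilon\}\setminus\Delta$. Outside the latter set $H(1/z)$ has finitely many poles, and adjoining them does not change the transfinite diameter. A nonzero multiple of $H$ has integer coefficients, so $H$ would be rational. This contradicts the first part of the proof. \qed

\medskip
The cumulative series used in \cite{AC} is $F(z)/(1-z)$, so part (a) holds for it as well. Our argument depends on the automatic structure, and does not reach the larger classes of groups for which transcendence is proved in \cite{GY,DY}.

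\begin{question}
Does Theorem \ref{hyper}(a) hold for every non-elementary relatively hyperbolic group and every finite generating set?
\end{question}

\end{document}
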